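\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\qed}{\ \rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\medskip}

\title{The Maximum Size of Graphs With At Most or Exactly $p$ Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi(G)$ denote the number of perfect matchings of a graph $G$ and let $f(n,p)$ be the maximum number of edges in an $n$-vertex graph with $\Phi(G)=p$. A theorem of Dudek and Schmitt states that $f(n,p)=n^2/4+c_p$ for all large even $n$. Hartke, Stolee, West, and Yancey conjectured that $c_p\le t^2-t+k-1$ when $k(2t-1)!!\le p<(k+1)(2t-1)!!$ and $1\le k\le 2t$. We prove this conjecture by finding the least positive value of $\Phi(G)$ for every order and size. We also show that the bound is within $O(t)$ of the truth for every $p$, so that $c_p\sim(\ln p/\ln\ln p)^2$. The same construction realizes every nonnegative integer below $(n-\lceil 5\log_2 n\rceil)!$ as the permanent of a $(0,1)$-matrix of order $n$.
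\end{abstract}

\section{Introduction and preliminary lemmas}

Let $G=(V,E)$ be a simple graph. A {\em perfect matching\/} of $G$ is a set of edges that covers every vertex exactly once. We write $\Phi(G)$ for the number of perfect matchings, taking $\Phi(G)=1$ if $V=\emptyset$. When $|V|$ is even, the {\em excess\/} of $G$ is
$$
c(G):=|E|-|V|^2/4.
$$
Hetyei proved that a graph with a unique perfect matching has excess at most $0$; see~\cite{lov}. It is natural to ask how large the excess can be when there are $p$ perfect matchings.

Dudek and Schmitt~\cite{ds} introduced this problem, showed that the answer is a finite number $c_p\le p$, and found it for $p\le6$. Hartke, Stolee, West, and Yancey~\cite{hswy} found $c_p$ for $p\le10$, proved that $c_p\ge1$ for all $p\ge2$, and gave larger lower bounds for special values of $p$. They also conjectured an upper bound of order $(\ln p/\ln\ln p)^2$ (Conjecture~\ref{conj} below). Stolee~\cite{sto} extended the computations to $p\le27$ by means of ear decompositions. As far as we know, no general upper bound sublinear in $p$ has been proved before.

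The conjecture is proved in Section~\ref{sec-atmost}. The argument resembles one used by Sagan and Vatter~\cite{sv} to count maximal independent sets in connected graphs with at most $r$ cycles. They apply a transformation of Moon and Moser~\cite{mm}, but only at places where it keeps the graph within the family, until no such place is left. They then run an induction on what remains, using an exact recursion at complete endblocks. For us the condition to be protected is the existence of a perfect matching, and the graphs that remain always have a vertex at which an exact recursion holds.

In Section~\ref{sec-exactly} we show that the conjectured bound is nearly attained for every $p$, which determines $c_p$ asymptotically. Section~\ref{sec-perm} applies the bipartite form of that construction to the values of the permanent.

The rest of this section sets up notation, states the earlier results, and proves three preliminary facts.

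Let $G^+$ be obtained from $G$ by adding two vertices and joining one of them to all other vertices. Then $\Phi(G^+)=\Phi(G)$ and $c(G^+)=c(G)$. Write $f(n,p)$ for the maximum number of edges in an $n$-vertex graph with exactly $p$ perfect matchings.

\begin{theorem}[Dudek and Schmitt~\cite{ds}]
For each $p\ge1$ there is an integer $c_p\le p$ such that
$$
f(n,p)=n^2/4+c_p
$$
for all sufficiently large even $n$.\qed
\end{theorem}

Because of the operation $G\mapsto G^+$, the number $c_p$ is the maximum of $c(G)$ over all graphs, of any order, with $\Phi(G)=p$.

Recall that $\Phi(K_{2t})=(2t-1)!!=1\cdot3\cdots(2t-1)$. Every integer $c\ge0$ can be written uniquely as
\begin{equation}\label{tk}
c=t^2-t+k-1\quad\mbox{with $t\ge1$ and $1\le k\le 2t$.}
\end{equation}
Define
$$
F(c):=k\,(2t-1)!!.
$$
This function is strictly increasing, and its first values are as follows.
$$
\begin{array}{c|ccccccccc}
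c&0&1&2&3&4&5&6&7&8\\
\hline
F(c)&1&2&3&6&9&12&15&30&45
\end{array}
$$
The candidate extremal graphs, which come from~\cite{hswy}, are
$$
G(c):=\left\{\begin{array}{ll}
K_{2t}&\mbox{if $k=1$,}\\
K_{2t+1}\mbox{ with a new vertex joined to $k$ of its vertices}&\mbox{if $k\ge2$.}
\end{array}\right.
$$
A direct count shows that $G(c)$ has excess $c$ and $F(c)$ perfect matchings. If $n$ is even and $0\le c\le c(K_n)=n(n-2)/4$, then $G(c)$ has at most $n$ vertices. We let $G(n,c)$ be the $n$-vertex graph obtained from it by repeating the operation $G\mapsto G^+$.

Given $p\ge1$, define $t=t(p)$ by $(2t-1)!!\le p<(2t+1)!!$, and let
$$
C_p:=t^2-t+\left\lfloor\frac{p}{(2t-1)!!}\right\rfloor-1.
$$
Thus $C_p$ is the largest $c$ with $F(c)\le p$.

\begin{conjecture}[Hartke, Stolee, West, and Yancey~\cite{hswy}]\label{conj}
For all $p\ge1$ we have $c_p\le C_p$.
\end{conjecture}

Our induction needs one inequality for $F$.

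\begin{lemma}\label{ineq}
Let $c$, $t$, and $k$ be as in~(\ref{tk}) and let $1\le d\le 2t-1$. Then $c-d+1\ge0$ and
$$
d\,F(c-d+1)\ge F(c).
$$
\end{lemma}
\begin{proof}
If $d\le k$ then $F(c-d+1)=(k-d+1)(2t-1)!!$, and $d(k-d+1)\ge k$.

If $d>k$ then $t\ge2$. Put $k'=k+2t-1-d$, so that $k\le k'\le 2t-2$ and
$$
c-d+1=(t-1)^2-(t-1)+k'-1.
$$
Hence $F(c-d+1)=k'(2t-3)!!$. The numbers $d$ and $k'$ lie between $k$ and $2t-1$ and have sum $k+(2t-1)$. Therefore $dk'\ge k(2t-1)$, as required.
\end{proof}

As usual, $N(v)$ and $N[v]=N(v)\cup\{v\}$ are the open and closed neighborhoods of $v$. Write $u\succeq v$ if $N(v)\subseteq N[u]$, and call $u$ and $v$ {\em comparable\/} if $u\succeq v$ or $v\succeq u$. A graph in which any two vertices are comparable is a {\em threshold graph\/}~\cite{ch}. Induced subgraphs of threshold graphs are again threshold graphs. The next proposition is standard.

\begin{proposition}\label{order}
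In any graph the relation $\succeq$ satisfies the following.
\begin{enumerate}
\item[(1)] It is transitive.
\item[(2)] If $u$ and $v$ are comparable and $\deg u\ge\deg v$ then $u\succeq v$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $x\succeq y\succeq z$, where we may assume the three vertices are distinct, and let $w\in N(z)$. If $w\ne y$ then $w\in N(y)\subseteq N[x]$. If $w=y$ then $z\in N(y)$, so $z$ is adjacent to $x$. Then $x\in N(z)\subseteq N[y]$, and again $w\in N[x]$.

For (2), one of the sets $N(u)-\{v\}$ and $N(v)-\{u\}$ contains the other, and the first is at least as large as the second.
\end{proof}

\begin{proposition}\label{rec}
Let $G$ be a threshold graph with $n\ge2$ vertices and a perfect matching. Let $v$ be a vertex of minimum degree $d$, let $u\in N(v)$, and let $G'=G-u-v$.
\begin{enumerate}
\item[(1)] We have $\Phi(G)=d\,\Phi(G')$ and $c(G)=c(G')+d-1$.
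\item[(2)] If $G$ is not complete then $G'$ has minimum degree at least $d-1$.
\item[(3)] If $j\ge1$ and $d\ge 2j-1$ then $\Phi(G)\ge(2j-1)!!$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{order}~(2), every vertex $z$ satisfies $z\succeq v$. So each neighbor of $v$ is adjacent to all other vertices of $G$, and the $d$ choices of $u$ give isomorphic graphs $G'$. This proves the first formula in (1). Passing from $G$ to $G'$ removes $(n-1)+(d-1)$ edges, while $n^2/4-(n-2)^2/4=n-1$. This proves the second.

If $G$ is not complete then $d\le n-2$. A vertex of $G'$ that is adjacent to $v$ in $G$ has degree $n-3\ge d-1$ in $G'$, and any other vertex of $G'$ has lost only the neighbor $u$. This gives (2).

Part (3) is clear for $j=1$. For $j\ge2$ we have $n\ge4$, and $G'$ is a threshold graph with a perfect matching and minimum degree at least $2j-3$. So (3) follows from (1) by induction.
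\end{proof}

The formulas in part (1) will be called the {\em $\Phi$-recursion}.

\section{At most $p$ perfect matchings}\label{sec-atmost}

Call an edge {\em allowed\/} if it lies in some perfect matching. For distinct vertices $u$ and $v$ of $G$, let $G_{u,v}$ be the graph obtained by replacing the edge $vz$ with the edge $uz$ for every $z\in N(v)-N[u]$.

This transformation is due to Kelmans~\cite{kel}, and it is known that it cannot increase the number of perfect matchings; see Gross, Kahl, and Saccoman~\cite{gks} and also Keough and Radcliffe~\cite{kr}. It may destroy all of them, however. Indeed, the minimum of $\Phi$ over all graphs with $n$ vertices and a given number of edges is $0$ unless that number exceeds $\binom{n-1}{2}$. So we will use the transformation only where part (3) of the following lemma applies.

\begin{lemma}\label{move}
The graph $G_{u,v}$ has as many edges as $G$ and satisfies the following.
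\begin{enumerate}
\item[(1)] If $u$ and $v$ are not comparable then the sum of the squares of the degrees is larger in $G_{u,v}$ than in $G$.
\item[(2)] We have $\Phi(G_{u,v})\le\Phi(G)$.
\item[(3)] If $G$ has an allowed edge $uu'$ with $u'\in N[v]$ then $\Phi(G_{u,v})\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=|N(u)-N[v]|$ and $b=|N(v)-N[u]|$. Only the degrees of $u$ and $v$ change, and for some $s$ they go from $(s+a,s+b)$ to $(s+a+b,s)$. The sum of the squares increases by $2ab$, which proves (1).

The perfect matchings that contain $uv$ are the same in both graphs. To count the others, fix two more vertices $y,z$ and a perfect matching of $G-\{u,v,y,z\}$. Let $i(y)$ and $i(z)$ be the numbers of neighbors of $y$ and $z$ in $\{u,v\}$, which the transformation does not change. The number of ways to match $\{u,v\}$ to $\{y,z\}$ is given by this chart.
$$
\begin{array}{c|c|c}
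\mbox{case}&\mbox{ways in $G$}&\mbox{ways in $G_{u,v}$}\\
\hline\hline
i(y)=2&i(z)&i(z)\\
\hline
i(z)=2&i(y)&i(y)\\
\hline
i(y),i(z)\le1&0\mbox{ or }1&0
\end{array}
$$
In the last row, neither $y$ nor $z$ is adjacent to $v$ in $G_{u,v}$. It follows that $\Phi(G_{u,v})$ is the number of perfect matchings of $G$ that either contain $uv$ or match at least one of $u,v$ to a common neighbor. This proves (2) and (3).
\end{proof}

These restricted moves, together with the addition of edges that create no new perfect matching, are enough to reach a threshold graph.

\begin{lemma}[Reduction Lemma]
If $G$ has a perfect matching then there is a threshold graph $H$ on the same vertices with
$$
1\le\Phi(H)\le\Phi(G)\quad\mbox{and}\quad c(H)\ge c(G).
$$
\end{lemma}
\begin{proof}
Among all graphs $H$ on $V(G)$ with $1\le\Phi(H)\le\Phi(G)$, choose one with the most edges. Subject to this, make the sum of the squares of the degrees as large as possible. Then $c(H)\ge c(G)$, and $H$ has two further properties.
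\begin{enumerate}
\item[(a)] If $x$ and $y$ are distinct and nonadjacent then $H-x-y$ has a perfect matching.
\item[(b)] If $uu'$ is an allowed edge and $u'\in N[v]$ then $u$ and $v$ are comparable.
\end{enumerate}
For if (a) failed we could add the edge $xy$ without changing $\Phi(H)$, and if (b) failed then $H_{u,v}$ would contradict the choice of $H$ by Lemma~\ref{move}.

We claim that $H$ also satisfies the following.
\begin{enumerate}
\item[(c)] If $x$ and $y$ are distinct and nonadjacent then there is an allowed edge $xx'$ with $x'\succeq y$.
\end{enumerate}
Consider pairs $(M,P)$ in which $M$ is a perfect matching of $H$ and $P=x_0x_1\ldots x_{2j+1}$ is a path from $x$ to $y$ with $x_{2i}x_{2i+1}\in M$ for $0\le i\le j$. Such a pair exists: by (a), we may take any $M$ and let $P$ be the component containing $x$ of the symmetric difference of $M$ with a perfect matching of $H-x-y$. Choose a pair with $j$ as small as possible. Since $x$ and $y$ are nonadjacent, $j\ge1$.

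Let $1\le i\le j$. The edge $x_{2i+1}x_{2i}$ is allowed and $x_{2i}\in N(x_{2i-1})$, so $x_{2i+1}$ and $x_{2i-1}$ are comparable by (b). Suppose that $x_{2i+1}\succeq x_{2i-1}$. Then $x_{2i+1}$ is adjacent to $x_{2i-2}$. In $M$, replace the edges $x_{2i-2}x_{2i-1}$ and $x_{2i}x_{2i+1}$ by $x_{2i-2}x_{2i+1}$ and $x_{2i-1}x_{2i}$. In $P$, go directly from $x_{2i-2}$ to $x_{2i+1}$. This gives a pair with a shorter path, a contradiction. Hence
$$
x_1\succeq x_3\succeq\cdots\succeq x_{2j+1}=y,
$$
and (c) holds with $x'=x_1$ by transitivity.

Finally, suppose that $u$ and $v$ are not comparable in $H$, and choose $y\in N(v)-N[u]$. By (c) there is an allowed edge $uu'$ with $u'\succeq y$. Then $v\in N(y)\subseteq N[u']$, so $u'\in N[v]$. This contradicts (b), and so $H$ is a threshold graph.
\end{proof}

We can now prove Conjecture~\ref{conj} in a form that is exact for every order and size.

\begin{theorem}\label{main1}
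Let $n\ge2$ be even.
\begin{enumerate}
\item[(I)] If $G$ is an $n$-vertex graph with a perfect matching and excess $c\ge0$ then
$$
\Phi(G)\ge F(c),
$$
with equality for $G=G(n,c)$.
\item[(II)] For $p\ge1$, the maximum number of edges in an $n$-vertex graph with at least one and at most $p$ perfect matchings is
$$
\min\left\{\binom n2,\ \frac{n^2}{4}+C_p\right\}.
$$
In particular $c_p\le C_p$, with equality whenever $p=k(2t-1)!!$ and $1\le k\le 2t$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $F$ is increasing, the Reduction Lemma shows that it is enough to prove the inequality in (I) for threshold graphs. We do so by induction on $n$. Write $c=t^2-t+k-1$ as in~(\ref{tk}).

If $G$ is complete, which includes the case $n=2$, then $G=K_{2t}$ and $\Phi(G)=F(c)$. So suppose that $G$ is not complete, and let $d$ and $G'$ be as in Proposition~\ref{rec}. By the $\Phi$-recursion, $G'$ has a perfect matching and excess $c-d+1$.

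If $d\le 2t-1$ then this excess is nonnegative by Lemma~\ref{ineq}. Induction and the same lemma give
$$
\Phi(G)=d\,\Phi(G')\ge d\,F(c-d+1)\ge F(c).
$$

If $d\ge 2t$ then $G'$ has minimum degree at least $2t-1$ by Proposition~\ref{rec}~(2). Applying part (3) of that proposition to $G'$ gives
$$
\Phi(G)=d\,\Phi(G')\ge 2t\,(2t-1)!!\ge F(c).
$$
This proves (I).

For (II), a graph with $1\le\Phi(G)\le p$ and excess $c\ge0$ has $F(c)\le p$ by (I), and so $c\le C_p$. The maximum is attained by $G(n,C_p)$ if $C_p\le n(n-2)/4$ and by $K_n$ otherwise. When $p=k(2t-1)!!$ the graph $G(C_p)$ has exactly $p$ perfect matchings.
\end{proof}

\section{Exactly $p$ perfect matchings}\label{sec-exactly}

The sequence $c_p$ is not monotone~\cite{sto}, so Theorem~\ref{main1} gives no lower bound on $c_p$ when $p$ lies strictly between two values of $F$. For such $p$ we need a graph that is nearly as dense as $G(C_p)$, but in which $\Phi$ can be adjusted in steps of one. We will start with the complement of a path and attach a small graph that acts as a single vertex with weighted edges.

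Let $P_a$ be the path on $a$ vertices, where $P_0$ has no vertices, and let $\uplus$ denote disjoint union. For $a+b$ even, let $\varphi(a,b)$ be the number of perfect matchings in the complement of $P_a\uplus P_b$. Define
$$
g_j:=\varphi(0,2j)\quad\mbox{and}\quad S_j:=g_0+g_1+\cdots+g_j.
$$
Thus $g_0=1$, $g_1=0$, $g_2=1$, and $g_3=5$. Part (1) of the next lemma is a combinatorial form of the product formula for Chebyshev polynomials.

\begin{lemma}[Path Lemma]
We have the following.
\begin{enumerate}
\item[(1)] If $a\le b$ and $a+b=2j$ then $\varphi(a,b)=g_j+g_{j-1}+\cdots+g_{j-a}$.
\item[(2)] For $j\ge0$ we have $2j\,g_j\le g_{j+1}\le 2j\,S_j$.
\item[(3)] For $j\ge2$ we have $(2j-3)!!\le g_j\le S_j\le(2j-1)!!$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is trivial for $a=0$. For $a\ge1$, let $e$ be the edge of the complement that joins a chosen end of $P_a$ to a chosen end of $P_b$. There are $g_j$ perfect matchings that avoid $e$ and $\varphi(a-1,b-1)$ that contain it. So (1) follows by induction on $a$. In particular, $g_j\le\varphi(a,b)\le S_j$.

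An end of $P_{2j+2}$ has $2j$ neighbors in the complement. Deleting this end together with one of these neighbors leaves the complement of some $P_a\uplus P_b$ with $a+b=2j$. This gives (2).

The first inequality in (3) follows from (2) and $g_2=1$. The last holds because $S_j=\varphi(j,j)$ counts the perfect matchings of a graph on $2j$ vertices.
\end{proof}

So deleting different vertices from the complement of a path gives counts which are all large, but whose differences $g_j$ occur at every scale. The next lemma uses these differences as place values.

\begin{lemma}[Digit Lemma]
Let $B\ge1$ be an integer and let $\delta_0=1,\delta_1,\ldots,\delta_r$ be nonnegative integers such that
$$
\delta_{j+1}\le B(\delta_0+\cdots+\delta_j)\quad\mbox{for $0\le j<r$.}
$$
Put $\eta_j=\delta_j+\cdots+\delta_r$. Then every integer $R$ with $0\le R\le B\eta_0$ can be written as
$$
R=\sum_{j=0}^r\lambda_j\eta_j
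$$
where the $\lambda_j$ are integers with $|\lambda_j|\le B$.
\end{lemma}
\begin{proof}
By induction on $j$, the sums $\rho_0\delta_0+\cdots+\rho_j\delta_j$ with integer coefficients $0\le\rho_i\le B$ take every value from $0$ to $B(\delta_0+\cdots+\delta_j)$. Indeed, the hypothesis says that consecutive translates of this interval by multiples of $\delta_{j+1}$ overlap. So we may write $R=\sum_{j=0}^r\rho_j\delta_j$. Now take $\lambda_j=\rho_j-\rho_{j-1}$, where $\rho_{-1}=0$.
\end{proof}

To produce the coefficients we use the familiar device of counting directed paths by perfect matchings; compare Brualdi and Newman~\cite{bn} and Valiant~\cite{val}. A {\em network\/} is an acyclic digraph $D$ in which exactly one vertex $\sigma$ has indegree $0$. The {\em weight\/} $w(x)$ of a vertex $x$ is the number of directed paths from $\sigma$ to $x$, so that $w(\sigma)=1$. For example, let $L_\ell$ have vertices $\sigma,\varepsilon_0,\ldots,\varepsilon_{\ell-1}$, with an arc from each vertex to every later one. Then $w(\varepsilon_i)=2^i$.

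Let $H$ be a graph, let $D$ be a network on a vertex set $X$ disjoint from $H$, and suppose that a set $X_u\subseteq X$ has been chosen for each $u\in V(H)$. Construct a graph $H*D$ from $H$ and the vertices of $X$ as follows. Join each $u\in V(H)$ to all of $X_u$. For each $x\in X-\{\sigma\}$, add a new vertex $y_x$ and join it to $x$ and to every in-neighbor of $x$ in $D$. Let $Y$ be the set of new vertices.

\begin{lemma}[Weight Lemma]
We have
$$
\Phi(H*D)=\sum_{u\in V(H)}\Phi(H-u)\sum_{x\in X_u}w(x),
$$
and this number does not change when edges are added between vertices of $X$.
\end{lemma}
\begin{proof}
Since $|Y|=|X|-1$, a perfect matching must match $Y$ onto $X-\{x\}$ for some $x$, and then match $x$ to a vertex of $H$. In particular it uses no edge inside $X$. It remains to show that $Y$ can be matched onto $X-\{x\}$ in exactly $w(x)$ ways.

Consider such a matching. If $x\ne\sigma$ then $y_x$ is matched to an in-neighbor $x'$ of $x$. If $x'\ne\sigma$ then $y_{x'}$ cannot be matched to $x'$, so it is matched to an in-neighbor of $x'$. Continuing in this way, we trace a directed path from $\sigma$ to $x$ backwards. The vertices $y_z$ with $z$ off this path are matched to the vertices of $X$ off the path. Taking these $z$ in a topological order of $D$, we see that each $y_z$ is matched to $z$. Conversely, every directed path from $\sigma$ to $x$ gives one matching in this way.
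\end{proof}

\begin{theorem}\label{main2}
For all sufficiently large $p$, with $t=t(p)$, we have
$$
t^2-20t\le c_p\le t^2+t-1.
$$
Consequently
$$
c_p=(1+o(1))\left(\frac{\ln p}{\ln\ln p}\right)^2\quad\mbox{as $p\to\infty$.}
$$
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{main1}. Also $\ln p=(1+o(1))\,t\ln t$, so that $t\sim\ln p/\ln\ln p$. It is therefore enough to construct a graph with exactly $p$ perfect matchings and excess at least $t^2-20t$.

Put $s=t-3$ and $B=2s+1$. Let $H$ be the complement of the path $v_0v_1\ldots v_{2s}$, and let
$$
h_a:=\Phi(H-v_a)=\varphi(a,2s-a),\qquad A:=h_0+h_1+\cdots+h_{2s}.
$$
The Path Lemma gives $g_s\le h_a\le S_s$, and hence
\begin{equation}\label{A}
(2s-1)!!\le A\le BS_s\le(2s+1)!!.
\end{equation}

We first express $p$ in terms of the $h_a$. By the Path Lemma, the Digit Lemma applies to $\delta_j=g_j$ for $0\le j\le s$, and we have $\eta_j=h_{s-j}$ and $\eta_0=S_s$. The integer $R=A\lceil p/A\rceil-p$ satisfies $0\le R<A\le B\eta_0$. So $R=\sum_{a=0}^{2s}\mu_ah_a$ for integers $\mu_a$ with $|\mu_a|\le B$, where $\mu_a=0$ for $a>s$. Setting $T=\lceil p/A\rceil+B$ and $z_a=B+\mu_a$, we obtain
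\begin{equation}\label{rep}
p=\sum_{a=0}^{2s}(T-z_a)h_a\quad\mbox{with $0\le z_a\le 2B$.}
\end{equation}
By~(\ref{A}) and the definition of $t$,
$$
(2t-1)(2t-3)\le p/A<(2t+1)^4.
$$
Let $q=\lceil\sqrt{2B+1}\,\rceil$, so that $q=(2+o(1))\sqrt t$. For large $t$ we then have $T\ge q^3$ and $T=O(t^4)$.

Next we build a network $D$ whose weights have sum $T$. Begin with vertices $\sigma$, $\alpha_1,\ldots,\alpha_q$, and $\beta_1,\ldots,\beta_{q-1}$, together with all arcs of the forms
$$
\sigma\to\alpha_i,\qquad \alpha_i\to\alpha_{i+1},\qquad \alpha_q\to\beta_j,\qquad \beta_j\to\beta_{j+1}.
$$
Then $w(\alpha_i)=i$ and $w(\beta_j)=jq$. The weights so far, including that of $\sigma$, have sum
$$
T_0=1+\frac{q^3+q}{2}\le q^3\le T.
$$
Write $T-T_0=2^\ell-1+\rho$ with $\ell\ge0$ and $0\le\rho<2^\ell$. Add a copy of $L_\ell$ that shares only the vertex $\sigma$ with what has been built. If $\rho>0$, add one more vertex whose in-neighbors are the $\varepsilon_i$ for which $2^i$ occurs in the binary expansion of $\rho$. The weights now have sum $T$. Since $\ell=O(\log t)$, the vertex set $X$ of $D$ has size
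$$
m\le 2q+\ell+1=(4+o(1))\sqrt t.
$$

For each $a$ we have $z_a\le q^2-1$, so $z_a=i+jq$ with $0\le i,j\le q-1$. Let $X_{v_a}$ be $X$ with $\alpha_i$ and $\beta_j$ removed, where a subscript of $0$ means that the corresponding removal is skipped. The weights in $X_{v_a}$ have sum $T-z_a$. Let $G$ be $H*D$ with all edges inside $X$ added. The Weight Lemma and~(\ref{rep}) show that $\Phi(G)=p$.

Finally, $G$ has $(2s+1)+m+(m-1)=2(s+m)$ vertices. It has $2s^2-s$ edges in $H$, at least $(m-2)(2s+1)$ edges between $H$ and $X$, and $\binom m2$ edges inside $X$. Since $m\ge4$,
\begin{eqnarray*}
c(G)&\ge&2s^2-s+(m-2)(2s+1)+\binom m2-(s+m)^2\\
&\ge&s^2-5s-m^2/2\\
&\ge&t^2-(19+o(1))\,t.
\end{eqnarray*}
This exceeds $t^2-20t$ for large $t$.
\end{proof}

Theorem~\ref{main2} determines $\sqrt{c_p}$ up to an additive constant. It does not give the exact value of $c_p$ between the values of $F$, and we leave that question open.

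\section{The construction revisited}\label{sec-perm}

The permanent of a $(0,1)$-matrix of order $n$ is the number of perfect matchings in the corresponding subgraph of $K_{n,n}$, and so it lies between $0$ and $n!$. One may ask how far the initial run of consecutive values extends.

\begin{theorem}[Brualdi and Newman~\cite{bn}]\label{bn}
Every integer $p$ with $0\le p\le 2^{n-1}$ is the permanent of a $(0,1)$-matrix of order $n$.\qed
\end{theorem}

Guterman and Taranin~\cite{gt} enlarged this range by a constant factor, which is the best earlier bound known to us. The method of the previous section reaches the upper bound $n!$ to within a factor of $n^{O(\log n)}$.

We need a bipartite version of the Path Lemma. For $a+b=2j$, the graph $K_{j,j}$ has, up to automorphism, one spanning subgraph isomorphic to $P_a\uplus P_b$. Let $\psi(a,b)$ be the number of perfect matchings of $K_{j,j}$ that avoid the edges of this subgraph. Define
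$$
g'_j:=\psi(0,2j)\quad\mbox{and}\quad S'_j:=g'_0+g'_1+\cdots+g'_j.
$$
The $g'_j$ are the straight m\'enage numbers, beginning with $g'_0=1$, $g'_1=g'_2=0$, and $g'_3=1$.

\begin{lemma}[Bipartite Path Lemma]
We have the following.
\begin{enumerate}
\item[(1)] If $a\le b$ and $a+b=2j$ then $\psi(a,b)=g'_j+g'_{j-1}+\cdots+g'_{j-a}$.
\item[(2)] For $j\ge0$ we have $j\,g'_j\le g'_{j+1}\le j\,S'_j$, and so $S'_{j+1}\le(j+1)S'_j$.
\item[(3)] For $j\ge3$ we have $(j-1)!/2\le g'_j\le S'_j\le j!$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\ge1$. If $a$ and $b$ are even then each path has an end in each class of $K_{j,j}$. If they are odd then the ends of $P_a$ lie in one class and the ends of $P_b$ in the other. In either case some edge $e$ of $K_{j,j}$ joins an end of $P_a$ to an end of $P_b$. Separating the matchings that avoid $e$ from those that contain it gives $\psi(a,b)=g'_j+\psi(a-1,b-1)$, which proves (1).

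After the edges of a spanning $P_{2j+2}$ are deleted from $K_{j+1,j+1}$, an end of the path has $j$ neighbors left. Each of them contributes some $\psi(a,b)$ with $a+b=2j$ to $g'_{j+1}$, and so (2) follows from (1). Part (3) follows from (2), using $g'_3=1$ and $S'_0=1$.
\end{proof}

\begin{theorem}
Let $n\ge24$. Then every integer $p$ with
$$
0\le p<\bigl(n-\lceil5\log_2n\rceil\bigr)!
$$
is the permanent of a $(0,1)$-matrix of order $n$.
\end{theorem}
\begin{proof}
Put $N=n-\lceil5\log_2n\rceil$. By Theorem~\ref{bn} we may assume that $p\ge7!$. Let $s$ be the largest even integer with $(s+3)!\le p$. Then $4\le s\le N-4$ and $p<(s+5)!$.

Let $U=\{v_0,v_2,\ldots,v_{2s}\}$ and $U'=\{v_1,v_3,\ldots,v_{2s-1}\}$. Let $H$ be the complete bipartite graph on these classes with the edges of the path $v_0v_1\ldots v_{2s}$ deleted. For $u=v_a\in U$ put
$$
h(u):=\Phi(H-u)=\psi(a,2s-a),
$$
and let $A=\sum_{u\in U}h(u)$. The Bipartite Path Lemma gives
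$$
s!/2\le A\le(s+1)S'_s\le(s+1)!.
$$

Let $B=(s+1)^2$. Define $\delta_i=g'_{2i}+g'_{2i+1}$ for $0\le i<s/2$, and let $\delta_{s/2}=g'_s$. Then $\delta_0=1$, and for $i<s/2$ we have
$$
\delta_{i+1}\le S'_{2i+3}\le(2i+3)(2i+2)S'_{2i+1}\le B(\delta_0+\cdots+\delta_i).
$$
So the Digit Lemma applies, with $\eta_i=g'_{2i}+\cdots+g'_s=h(v_{s-2i})$ and $\eta_0=S'_s$. Using it for $R=p-A\lfloor p/A\rfloor$, we obtain integers $\mu_u$ such that
$$
p=\sum_{u\in U}\mu_uh(u)\quad\mbox{and}\quad\bigl|\mu_u-\lfloor p/A\rfloor\bigr|\le B.
$$
Since $p\ge(s+3)!\ge BA$, each $\mu_u$ is nonnegative. Since $s+5\le n$, we also have
$$
\mu_u\le\frac{2(s+5)!}{s!}+B<4n^5\le2^\ell,\quad\mbox{where $\ell=n-N+2$.}
$$

Take $D=L_\ell$, with vertex set $X$. For $u\in U$, let $X_u$ consist of the $\varepsilon_i$ for which $2^i$ occurs in the binary expansion of $\mu_u$. For $u\in U'$, let $X_u=\emptyset$. By the Weight Lemma, $\Phi(H*D)=p$.

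The graph $H*D$ is bipartite with classes $U\cup Y$ and $U'\cup X$, each of size $s+\ell+1<n$. The direct sum of its biadjacency matrix with a suitable identity matrix has order $n$ and permanent $p$.
\end{proof}

\end{document}
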